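\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\T}{\mathrm{Teich}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Generalized stretch lines from the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alessandrini and Disarlo extended Thurston's stretch maps to hyperbolic surfaces with geodesic boundary. We give a short proof of their theorem, for every maximal lamination and with cusps allowed. On the double of the surface we alternate between Thurston's stretch along a lamination and the stretch along its mirror image. The Borsuk--Ulam theorem provides switching times for which the final surface is again a double, and taking midpoints makes the map symmetric. We also prove that the stretched surface is unique, so the lines we obtain are those of Alessandrini and Disarlo.
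\end{abstract}

\maketitle

\section{Introduction}

This note concerns the \emph{generalized stretch lines} of Alessandrini and Disarlo \cite{AD}, a family of geodesics for the arc distance on the Teichm\"uller space of a surface with boundary. We deduce their existence from Thurston's theorem for surfaces without boundary by an antipodal argument.

\subsection{Stretching surfaces without boundary}
A maximal geodesic lamination cuts a closed or cusped hyperbolic surface into ideal triangles. Thurston \cite{Th} showed that the triangles can all be stretched at once, by an $e^t$-Lipschitz homeomorphism onto a new surface that multiplies the length of every leaf by $e^t$. As $t$ varies, the new surfaces trace out a \emph{stretch line}. These lines are the basic geodesics of his asymmetric distance.

\subsection{Stretching surfaces with boundary}
When there is a boundary, leaves may end on it orthogonally, and quadrilaterals, pentagons and hexagons appear among the complementary regions. The relevant distance is the arc distance $d_A$ of Liu--Papadopoulos--Su--Th\'eret \cite{LPST}. Special families of geodesics were found in \cite{PT,PY}, and arbitrary maximal laminations were treated in \cite{AD}. The proof in \cite{AD} stretches each region, assembles the non-triangular ones into a block, and completes the rest of the surface to an auxiliary triangulated surface. It then deforms that surface by an explicitly computed transverse cocycle, verifies Bonahon's positivity condition, and extends the map across the lamination along a horocyclic foliation.

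There are several related constructions. Huang--Papadopoulos \cite{HP} stretch one-holed tori, and Calderon--Farre \cite{CF} obtain geodesics from shear-shape coordinates. Pan--Wolf \cite{PW} use harmonic maps, and Calderon--Tao \cite{CT} assemble optimal maps from maps given on the complement of a lamination. In these works too, the new surface is put together from deformed complementary regions. The proof below has no such gluing step.

\subsection{Results}
Let $S$ be a connected oriented surface of finite type, with negative Euler characteristic and non-empty compact boundary. Punctures are allowed. We prove the main theorem of \cite{AD}; its terms are defined in Sections \ref{sec:background} and \ref{sec:pieces}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $X\in\T(S)$, let $\lambda$ be a maximal lamination on $X$, and let $t\ge 0$. There are a surface $X_\lambda^t\in\T(S)$ and a Lipschitz map $\Phi^t\colon X\to X_\lambda^t$, homotopic to the identity, such that:
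\begin{enumerate}
\item $X_\lambda^0=X$;
\item $\Lip(\Phi^t)=e^t$;
\item $\Phi^t(\partial X)=\partial X_\lambda^t$;
\item $\Phi^t$ maps each leaf of $\lambda$ onto the corresponding leaf and multiplies its arc length by $e^t$;
\item for each geometric piece $\G$ of $X\setminus\lambda$, the corresponding piece of $X_\lambda^t$ is the stretched piece $\G^t$, and $\Phi^t$ restricts to a stretch map $\G\to\G^t$;
\item if $\lambda$ has a non-empty measurable sublamination, then $\Phi^t$ has the least Lipschitz constant among the maps $X\to X_\lambda^t$ that are homotopic to the identity and send boundary into boundary.
\end{enumerate}
\end{restatable}

The next statement is not needed for Theorem \ref{thm:main}. It shows that our surfaces are the ones constructed in \cite{AD}, and that they fit together into a line.

\begin{restatable}{proposition}{uniqueprop}\label{prop:unique}
There is only one point $X_\lambda^t\in\T(S)$ that receives a Lipschitz map from $X$, homotopic to the identity, with properties (4) and (5).
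\end{restatable}

We also recover Corollaries 1.5 and 1.2 of \cite{AD}. Here $d_{L\partial}$ is the Lipschitz distance defined by boundary-preserving maps.

\begin{restatable}{corollary}{equalcor}\label{cor:equal}
On $\T(S)$ we have $d_A=d_{L\partial}$, and the infimum defining $d_{L\partial}$ is attained.
\end{restatable}

\begin{restatable}{corollary}{linecor}\label{cor:line}
If the maximal lamination $\lambda$ has a non-empty measurable sublamination, then $t\mapsto X_\lambda^t$ is a unit speed geodesic ray for $d_A$ and for $d_{L\partial}$.
\end{restatable}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
Double $X$ and $\lambda$ along the boundary, and let $\sigma$ be the reflection. Complete the double of $\lambda$ to a maximal lamination $\mu$. In general $\mu\ne\sigma\mu$, and stretching along $\mu$ destroys the symmetry of the surface. However, stretching along $\mu$ and stretching along $\sigma\mu$ both expand $\lambda$ at the required rate, so we may switch between them at will.

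A point $(x_0,\dots,x_n)$ of the sphere $\sum|x_i|=t$ describes a way to do so: at step $i$, stretch for time $|x_i|$, along $\mu$ if $x_i>0$ and along $\sigma\mu$ if $x_i<0$. Antipodal points lead to mirror surfaces. When $n$ is the dimension of the Teichm\"uller space of the double, the Borsuk--Ulam theorem says that some antipodal pair leads to the same surface. That surface is the double of $X_\lambda^t$. We average the composed stretch map with its mirror image and fold the result to get $\Phi^t$.

Encoding sign changes by points of this sphere is an idea from Pinkus's proof of the Hobby--Rice theorem \cite{Pi}. Midpoints of Lipschitz maps are used by Gu\'eritaud--Kassel \cite{GK}, and a map is averaged with its mirror image in \cite[Section 5]{AD}, one piece at a time. Here we average once, on the whole surface. Apart from standard hyperbolic geometry, Theorem \ref{thm:main} uses only the Borsuk--Ulam theorem and Thurston's construction, which is an input to \cite{AD} as well. No result of \cite{AD} is used.

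\subsection{Questions not addressed}
As in \cite{AD}, the map $\Phi^t$ is not claimed to be injective. Optimal homeomorphisms are constructed in \cite{PW} for surfaces without punctures. We do not revisit the further deduction, made in \cite[Section 9]{AD}, that any two points are joined by a concatenation of generalized stretch segments.

\subsection{Organization}
Sections \ref{sec:background} and \ref{sec:pieces} contain the definitions and classical facts. Section \ref{sec:average} symmetrizes maps, and Section \ref{sec:surface} finds the symmetric surface. Theorem \ref{thm:main} and Proposition \ref{prop:unique} are proved in Section \ref{sec:lines}, and the corollaries in Section \ref{sec:arc}.

\section{Background}\label{sec:background}

\subsection{Teichm\"uller spaces and doubles}
The space $\T(S)$ consists of the marked complete hyperbolic structures on $S$ with finite area and geodesic boundary. Boundary lengths are not fixed. Let $S^d$ be the double of $S$ and $\sigma$ its reflection. The space $\T(S^d)$ is homeomorphic to $\R^n$ for some $n$, and $\sigma$ acts on it as a continuous involution. \emph{The fixed points of $\sigma$ are exactly the doubles $X^d$ of the points $X\in\T(S)$.} Indeed, in Fenchel--Nielsen coordinates adapted to $\sigma$, it exchanges the two halves and negates the twists along $\partial S$.

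Let $\Gamma=\pi_1(S^d)$, and let $\wh\Gamma$ be the group of all lifts of $\mathrm{id}$ and $\sigma$ to the universal cover. It contains $\Gamma$ with index two. Each $X\in\T(S)$ gives an isometric action of $\wh\Gamma$ on the universal cover $\HH$ of $X^d$. The lifts of $\partial X$ are disjoint geodesics, which we call \emph{walls}, and $\wh\Gamma$ contains the reflections in them. The walls cut $\HH$ into convex copies of the universal cover of $X$. We fix one copy $\wt X$, with stabilizer $\pi_1(S)$. Folding along the walls gives a retraction
\[
q\colon\HH\to\wt X,
\]
which is $1$-Lipschitz and $\pi_1(S)$-equivariant, and agrees on each copy with an element of $\wh\Gamma$.

For two structures on $S^d$, the markings identify the circles at infinity, and hence the oriented geodesics. We say that identified objects \emph{correspond}, and we write $l'$ for the object corresponding to $l$. In this way a lamination makes sense on every structure. For two doubles, the correspondence is $\wh\Gamma$-equivariant and matches the walls. Whenever a geodesic is said to be mapped onto the corresponding one, this refers to the equivariant lift of the map and includes the orientation.

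\subsection{Distances}\label{subsec:distances}
For $X,Y\in\T(S)$, the \emph{arc distance} $d_A(X,Y)$ is the supremum of $\log(\ell_Y/\ell_X)$ over the simple closed geodesics, boundary included, and the simple arcs orthogonal to the boundary. Thurston's distance $d_{Th}$ on $\T(S^d)$ is defined in the same way using closed geodesics. Finally, $d_{L\partial}(X,Y)$ is the infimum of $\log\Lip(\psi)$ over the maps $\psi\colon X\to Y$ homotopic to the identity with $\psi(\partial X)\subset\partial Y$.

Such a map $\psi$ lifts to a $\pi_1(S)$-equivariant map $\wt X\to\wt Y$. The lift sends each boundary wall into a wall with the same stabilizer, that is, into the corresponding wall. It therefore extends by reflections to a $\wh\Gamma$-equivariant map $\wh\psi\colon\HH\to\HH$ with the same Lipschitz constant. It also follows that $\psi$ preserves the classes of arcs, so $d_A\le d_{L\partial}$.

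\subsection{Thurston's stretch maps}
An ideal triangle contains a central region bounded by three pairwise tangent horocycles. The points of tangency are the \emph{centers} of the sides. The rest of the triangle consists of three spikes, each isometric to $\{0\le x\le1,\ y\ge1\}$ in the upper half-plane. The \emph{standard map} $\theta^t$ is the identity on the central region and is $(x,y)\mapsto(x,y^{e^t})$ on each spike. It is an $e^t$-Lipschitz homeomorphism that fixes the centers and multiplies arc length on the sides by $e^t$. It satisfies $\theta^s\theta^t=\theta^{s+t}$. It commutes with all symmetries of the triangle, so it makes sense between any two ideal triangles whose vertices have been matched.

\begin{theorem}[Thurston {\cite[Sections 4 and 9]{Th}}]\label{thm:thurston}
Let $\mu$ be a geodesic lamination on $S^d$ whose complementary regions are ideal triangles. There is a continuous map
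\[
[0,\infty)\times\T(S^d)\to\T(S^d),\qquad (r,Z)\mapsto F_r(Z),
\]
with $F_0=\mathrm{id}$ and the following property. For all $r$ and $Z$ there is an $e^r$-Lipschitz homeomorphism $Z\to F_r(Z)$, homotopic to the identity, that maps each leaf of $\mu$ onto the corresponding leaf, multiplies its arc length by $e^r$, and equals $\theta^r$ on each complementary triangle.
\end{theorem}

The map is continuous because $F_r$ is multiplication by $e^r$ in Thurston's global cataclysm coordinates; see also \cite{Bo}. If two triangles are adjacent along a leaf, their \emph{shear} is the signed distance between their centers on that leaf. It changes sign under a reflection, and the theorem shows that $F_r$ multiplies the shears of $\mu$ by $e^r$.

\section{Laminations and geometric pieces}\label{sec:pieces}

\subsection{Maximal laminations}
A \emph{lamination} on $X\in\T(S)$ is a closed set $\lambda$ whose double $\lambda^d$ is a geodesic lamination on $X^d$. Thus a leaf that meets $\partial X$ is either a boundary component or orthogonal to the boundary. A lamination is \emph{maximal} if no larger one contains it. It is \emph{measurable} if it is compact and carries a transverse measure of full support.

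We use three classical facts about $\lambda^d$, for which see \cite{CEG}. It has zero area. Its tangent lines form a locally Lipschitz field. It has finitely many complementary regions, each with finitely many sides.

\begin{definition}[Geometric piece]
A \emph{geometric piece} is a convex polygon in $\HH$ with three \emph{$l$-sides}, any two of which either form a spike or are joined by an \emph{$a$-side} orthogonal to both, and with no other sides. It is an ideal triangle, a quadrilateral, a pentagon or a hexagon, according as it has $0$, $1$, $2$ or $3$ $a$-sides.
\end{definition}

A piece with labeled sides is determined up to isometry by the lengths of its $a$-sides. A quadrilateral has one bi-infinite side, and a reflection that reverses this side. The fixed point on the side is its \emph{center}.

The following description is \cite[Proposition 3.2]{AD}. We include the argument for completeness.

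\begin{lemma}\label{lem:pieces}
If $\lambda$ is maximal, the metric completion of each component of $X\setminus\lambda$ is a geometric piece, with $l$-sides on $\lambda$ and $a$-sides on $\partial X$.
\end{lemma}

\begin{proof}
Let $\G$ be such a completion. A component of $\partial X$ disjoint from $\lambda$ could be added to $\lambda$. So each component of $\partial\G$ is a closed leaf, or contains a spike or a segment of $\partial X$ between two orthogonal leaves. If $\G$ had positive genus, we could add a closed geodesic to $\lambda$. If $\G$ had at least two boundary components and cusps in total, we could add a simple geodesic joining two of them. At each end this geodesic would enter a spike or a cusp, spiral onto a closed leaf, or meet a segment of $\partial X$ orthogonally.

Hence $\G$ is a convex polygon. If it has $k$ spikes and segments of $\partial X$ in total, its area is $(k-2)\pi$, so $k\ge3$. If $k\ge4$, we could add a geodesic joining two non-consecutive ones. Thus $k=3$.
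\end{proof}

\subsection{Stretched pieces}
Let $\G$ be a non-triangular piece, and let $\G^d$ be its double along the $a$-sides. This is an ideal quadrilateral, an annulus with one closed boundary geodesic and two spikes, or a pair of pants. Fix a system $\tau$ of geodesics cutting $\G^d$ into two ideal triangles. In the three cases, $\tau$ consists of a diagonal, of two geodesics spiraling from the spikes onto the closed boundary, or of three geodesics spiraling between the three pairs of boundary curves. The vector $s$ of shears along $\tau$ determines $\G^d$, and hence $\G$. Let $\bar\tau$ be the mirror image of $\tau$.

\begin{lemma}\label{lem:shears}
Let $W$ be any marked hyperbolic surface of the same type as $\G^d$. Then $W$ is the double of a piece, and its shears along $\bar\tau$ are the negatives of its shears along $\tau$.
\end{lemma}

\begin{proof}
Cut $W$ along the common perpendiculars in the classes of the $a$-sides of $\G$. This gives two pieces whose $a$-sides have the same lengths, so they are mirror images. The resulting reflection of $W$ exchanges $\tau$ and $\bar\tau$ and reverses the sign of shears.
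\end{proof}

The next definition collects the conditions of \cite[Lemmas 5.5 and 5.8]{AD}.

\begin{definition}[Stretch of a piece]\label{def:stretch}
If $\G$ is a triangle, then $\G^t=\G$ and the \emph{stretch map} is $\theta^t$. Otherwise $\G^t$ is the piece with shears $e^ts$, and a \emph{stretch map} is a surjection $\G\to\G^t$ with Lipschitz constant $e^t$ that
\begin{itemize}
\item maps every side onto the side with the same label;
\item multiplies arc length on the $l$-sides by $e^t$;
\item sends center to center, if $\G$ is a quadrilateral.
\end{itemize}
\end{definition}

\section{Symmetrization of Lipschitz maps}\label{sec:average}

Let $X,Y\in\T(S)$, and let $f\colon X^d\to Y^d$ be $K$-Lipschitz and homotopic to the identity. We also write $f\colon\HH\to\HH$ for its $\Gamma$-equivariant lift. Choose $\gamma\in\wh\Gamma\setminus\Gamma$ and set
\[
f^*=\gamma f\gamma^{-1},\qquad m(z)=\text{the midpoint of }f(z)\text{ and }f^*(z).
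\]
Here $\gamma$ acts on the source through $X$ and on the target through $Y$. Let $q\colon\HH\to\wt Y$ be the folding map.

\begin{lemma}\label{lem:average}
The map $m$ is $K$-Lipschitz and sends each wall into the corresponding wall. The map $\wt\Phi=q\circ m|_{\wt X}$ descends to a $K$-Lipschitz map $\Phi\colon X\to Y$, homotopic to the identity, with $\Phi(\partial X)=\partial Y$.
\end{lemma}

\begin{proof}
The distance function of $\HH$ is convex, so
\[
d\bigl(m(z),m(w)\bigr)\le\tfrac12\,d\bigl(f(z),f(w)\bigr)+\tfrac12\,d\bigl(f^*(z),f^*(w)\bigr)\le K\,d(z,w).
\]
Conjugation by an element of $\wh\Gamma$ either fixes or exchanges $f$ and $f^*$. Hence $m$ is $\wh\Gamma$-equivariant. In particular, it sends the fixed line of a reflection into the fixed line of that reflection. So $\wt\Phi$ is $K$-Lipschitz and $\pi_1(S)$-equivariant, and it sends each boundary wall into the corresponding one. By equivariance, $\Phi$ is homotopic to the identity and has degree one on each boundary circle.
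\end{proof}

\section{The symmetric surface}\label{sec:surface}

This section contains the main step.

\begin{proposition}\label{prop:surface}
Let $X\in\T(S)$, let $\lambda$ be a maximal lamination, and let $t\ge0$. There are $Y\in\T(S)$, equal to $X$ if $t=0$, and an $e^t$-Lipschitz homeomorphism $f\colon X^d\to Y^d$ homotopic to the identity, such that:
\begin{enumerate}
\item[(a)] $f$ maps each leaf of $\lambda^d$ onto the corresponding leaf and multiplies its arc length by $e^t$;
\item[(b)] $f$ equals $\theta^t$ on each triangular component of $X^d\setminus\lambda^d$;
\item[(c)] for each piece $\G$ of $X\setminus\lambda$, the corresponding piece of $Y$ is $\G^t$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t=0$ take the identity. Assume $t>0$. By Lemma \ref{lem:pieces}, the components of $X^d\setminus\lambda^d$ are ideal triangles and doubles $\G^d$ of non-triangular pieces. Adding the system $\tau$ in each $\G^d$ gives a lamination $\mu\supset\lambda^d$ whose complementary regions are ideal triangles. Its mirror image $\sigma\mu$ also contains $\lambda^d$.

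For $r\ge0$ let $F_r$ be the stretch along $\mu$ from Theorem \ref{thm:thurston}, and let $F_{-r}=\sigma F_r\sigma$, which is the stretch along $\sigma\mu$. Since $F_0=\mathrm{id}$, the point $F_r(Z)$ depends continuously on $(r,Z)\in\R\times\T(S^d)$. For every real $r$ we have $\sigma F_r=F_{-r}\sigma$.

Recall that $\T(S^d)\cong\R^n$. On the $n$-sphere $\{x\in\R^{n+1}:\sum|x_i|=t\}$, define the continuous map
\[
Z(x)=F_{x_n}\circ\dots\circ F_{x_1}\circ F_{x_0}(X^d)\in\T(S^d).
\]
Since $\sigma$ fixes $X^d$, we have $Z(-x)=\sigma Z(x)$. By the Borsuk--Ulam theorem \cite{Bor}, every continuous map from the $n$-sphere to $\R^n$ identifies two antipodal points. So there is an $x$ with
\[
Z(x)=Z(-x)=\sigma Z(x).
\]
Hence $Z(x)=Y^d$ for some $Y\in\T(S)$.

Let $f$ be the composition of the $n+1$ stretch homeomorphisms leading from $X^d$ to $Z(x)$. The one at step $i$ is $e^{|x_i|}$-Lipschitz and satisfies (a) and (b) with $|x_i|$ in place of $t$, because both $\mu$ and $\sigma\mu$ contain $\lambda^d$. So $f$ is $e^t$-Lipschitz and satisfies (a) and (b).

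For (c), follow the region $\G^d$ through the steps. Step $i$ multiplies by $e^{|x_i|}$ its shears along $\tau$ if $x_i\ge0$, and its shears along $\bar\tau$ if $x_i\le0$. By Lemma \ref{lem:shears}, it multiplies the shears along $\tau$ by $e^{|x_i|}$ in both cases. The final shears are therefore $e^ts$.
\end{proof}

\section{Generalized stretch maps and lines}\label{sec:lines}

\subsection{Existence}

\mainthm*

\begin{proof}
Put $K=e^t$ and take $Y$ and $f$ from Proposition \ref{prop:surface}. Let $f^*$, $m$, $\wt\Phi$ and $\Phi$ be as in Section \ref{sec:average}. We set $X_\lambda^t=Y$ and $\Phi^t=\Phi$. Then (1) and (3) hold, and $\Lip(\Phi)\le K$. The preimage $\Lambda\subset\HH$ of $\lambda^d$ is $\wh\Gamma$-invariant, so $f^*$ satisfies (a) and (b) just as $f$ does.

\emph{Leaves.} Parametrize a leaf $l$ of $\Lambda$ and the corresponding leaf $l'$ by arc length. By (a), $f$ and $f^*$ have the form $u\mapsto Ku+c$ and $u\mapsto Ku+c^*$ on $l$. Hence $m$ has the form
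\[
u\mapsto Ku+\tfrac12(c+c^*).
\]
If $l$ crosses a wall, $m$ sends the crossing point to the point where $l'$ crosses the corresponding wall. So $m$ maps $l\cap\wt X$ onto $l'\cap\wt Y$, where $q$ is the identity. This proves (4). Since $\lambda$ is not empty, (2) follows.

\emph{Pieces.} A piece $\G$ lifts to a polygon $P=W\cap\wt X$, where $W$ is the closure of a component of $\HH\setminus\Lambda$. By (c), the corresponding polygon $P'=W'\cap\wt Y$ is $\G^t$. If $P$ is a triangle, then $f=f^*=\theta^t$ on $P$ by (b), so $\wt\Phi=\theta^t$ there.

Suppose that $P$ is not a triangle. The homeomorphisms $f$ and $f^*$ send $W$ onto the convex set $W'$, so $m(W)\subset W'$. The folding $q$ preserves the complement of $\Lambda'$ and fixes $P'$, so $q(W')=P'$ by connectedness. Thus $\wt\Phi(P)\subset P'$.

By (4), each $l$-side is mapped onto the corresponding one with factor $K$, and so $\Lip(\wt\Phi|_P)=K$. Each $a$-side is mapped into the corresponding wall, with endpoints going to endpoints, hence onto the corresponding $a$-side. Since $\wt\Phi$ is Lipschitz and the points of a spike lie near its sides, $\wt\Phi|_P$ extends continuously to the ideal vertices. The extension is a map of closed discs of degree one on the boundary. Therefore $\wt\Phi(P)=P'$.

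Let $P$ be a quadrilateral, with bi-infinite side $l$ and right-angled vertices $A$ and $B$. Let $A_*\in l$ lie on the horocycle through $A$ centered at the ideal vertex adjacent to $A$, and define $B_*$ likewise. By symmetry, the center of $l$ is the midpoint of $A_*$ and $B_*$. Two points that leave $A$ and $A_*$ at unit speed towards the ideal vertex have distance tending to $0$. So do their images, which both move at speed $K$. Hence $\wt\Phi(A)$ and $\wt\Phi(A_*)$ lie on a common horocycle, which means that $\wt\Phi(A_*)=A'_*$. Similarly $\wt\Phi(B_*)=B'_*$. As $\wt\Phi$ is affine on $l$, it sends center to center. This proves (5).

\emph{Optimality.} Let $\nu\subset\lambda$ be a non-empty measurable sublamination. Let $\psi\colon X\to Y$ be $L$-Lipschitz and homotopic to the identity, with $\psi(\partial X)\subset\partial Y$, and let $\wh\psi$ be as in Section \ref{subsec:distances}. The function $d(f(z),\wh\psi(z))$ is continuous and $\Gamma$-invariant. Since $\nu^d$ is compact, it is bounded by some $C$ on the preimage of $\nu^d$. For $z,w$ on one leaf of this preimage,
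\[
K\,d(z,w)=d\bigl(f(z),f(w)\bigr)\le L\,d(z,w)+2C.
\]
Letting $d(z,w)\to\infty$ gives $K\le L$, which is (6).
\end{proof}

\begin{remark}\label{rem:swap}
The stretch maps in (5) can be prescribed; for instance, they can be the particular ones chosen in \cite{AD}. Any two stretch maps $\G\to\G^t$ agree on the $l$-sides, since on each such side they agree at an endpoint or at the center. Replace $\wt\Phi$ by the prescribed map on one lifted piece. The $l$-sides of this piece cut $\wt X$ into at most four closed convex sets, and the new map is $K$-Lipschitz on each, hence on $\wt X$. Treating the lifted pieces one after another gives a sequence of $K$-Lipschitz maps that is eventually constant at each point. Its limit is equivariant and satisfies (2)--(6).
\end{remark}

\subsection{Uniqueness}
The argument is of a kind familiar from shear coordinates \cite{Bo}: a Lipschitz function on a transversal that is constant across every gap of the lamination is constant.

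\uniqueprop*

\begin{proof}
Let $\Phi_i\colon X\to Y_i$, for $i=1,2$, be two such maps, with equivariant lifts $\wt\Phi_i$. Let $\wt\lambda\subset\wt X$ be the preimage of $\lambda$. For $z\in\wt\lambda$, property (4) gives a unique orientation-preserving isometry $g(z)$ of $\HH$ with $g(z)\wt\Phi_1=\wt\Phi_2$ on the leaf through $z$. For a lifted piece $P$, property (5) gives an orientation-preserving isometry $g_P$ from $\wt\Phi_1(P)$ to $\wt\Phi_2(P)$ that respects labels. As in Remark \ref{rem:swap}, $g_P\wt\Phi_1=\wt\Phi_2$ on the $l$-sides of $P$. We may therefore extend $g$ by setting $g=g_P$ on $P$.

Join interior points of two lifted pieces by a geodesic segment $k$. Since $\wt\lambda$ has zero area, we can choose $k$ so that $k\cap\wt\lambda$ has zero length. For $z\in k\cap\wt\lambda$, let $z^+$ be the point of its leaf at a fixed small distance from $z$, to the left of $k$. The map $z\mapsto z^+$ is Lipschitz, and $g(z)$ is a smooth function of the four points $\wt\Phi_i(z)$, $\wt\Phi_i(z^+)$. So $g$ is Lipschitz on $k\cap\wt\lambda$. It is also constant on the closure of each component of $k\setminus\wt\lambda$. Hence $g$ is Lipschitz on $k$ with derivative zero almost everywhere, and so it is constant.

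Thus $g_P$ does not depend on $P$. If $\rho_i$ is the holonomy of $Y_i$, then $g_{\gamma P}=\rho_2(\gamma)\,g_P\,\rho_1(\gamma)^{-1}$ for $\gamma\in\pi_1(S)$. So $g_P$ conjugates $\rho_1$ to $\rho_2$, and $Y_1=Y_2$.
\end{proof}

\section{Consequences for the arc distance}\label{sec:arc}

We use two more published results. First, any $Z,Z'\in\T(S^d)$ are related by a map homotopic to the identity with Lipschitz constant $\exp d_{Th}(Z,Z')$ \cite[Theorem 8.5]{Th}. Second, $d_A(X,Y)=d_{Th}(X^d,Y^d)$ for all $X,Y\in\T(S)$ \cite[Corollary 2.8]{LPST}.

\equalcor*

\begin{proof}
By these results there is a map $X^d\to Y^d$, homotopic to the identity, with Lipschitz constant $\exp d_A(X,Y)$. Lemma \ref{lem:average} turns it into a boundary-preserving map $\Phi\colon X\to Y$ with $\log\Lip(\Phi)\le d_A(X,Y)$. The inequality $d_A\le d_{L\partial}$ was noted in Section \ref{subsec:distances}.
\end{proof}

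\linecor*

\begin{proof}
Let $r,t\ge0$. Since $(\G^t)^r=\G^{t+r}$, the composition of the maps
\[
X\to X_\lambda^t\to(X_\lambda^t)_\lambda^r
\]
from Theorem \ref{thm:main} satisfies (4) and (5) for the time $t+r$. Proposition \ref{prop:unique} gives $(X_\lambda^t)_\lambda^r=X_\lambda^{t+r}$. By (2), (3) and (6), we get $d_{L\partial}(X_\lambda^t,X_\lambda^{t+r})=r$. The same holds for $d_A$ by Corollary \ref{cor:equal}.
\end{proof}

\end{document}
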